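\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}

\begin{document}

\title[Northcott property of rings of integers]{The Northcott property of
rings of integers and radical extensions of $\Q(i)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Northcott property for the Weil height does not pass from
the ring of integers of a field of algebraic numbers to the field itself.
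This settles a problem pointed out by Man, Technau, Widmer and Yatsyna.
More precisely we construct a radical extension $L$ of $\Q(i)$ which contains
elements of arbitrarily small positive height, although all the rings
$\OO_L[1/N]$ have the Northcott property.\\
We also obtain a totally real example, and an example over which every
geometrically irreducible curve has infinitely many points of bounded height.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we compare the elements of bounded height of a field
$L\subset\Qb$ with those of its ring of integers $\OO_L$. Let $h$ be the
absolute logarithmic Weil height. Following Bombieri and Zannier (\cite{BZ}),
a subset of $\Qb$ has the \emph{Northcott property} (N) if for every $T$ it
has only finitely many elements of height at most $T$. It has the weaker
\emph{Bogomolov property} (B) if the positive values taken on it by $h$ are
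bounded away from zero. Clearly (N) for $L$ implies (N) for $\OO_L$, and our
problem is whether the converse holds.

The question is natural because several applications of (N) use only the
integers. If $L$ is totally real of infinite degree and $\OO_L$ has (N), then
$\OO_L$ is undecidable (Robinson \cite{Ro}, Vidaux and Videla \cite{VV}) and
carries no universal quadratic form (Daans, Kala and Man \cite{DKM}).
Man, Technau, Widmer and Yatsyna (\cite{MTWY}) recently proved (N) for a large
subring of the compositum of all cubic fields, for which (N) is still unknown.
They pointed out (\cite[Section 1]{MTWY}) that they knew of no field without
(N) whose ring of integers has (N).

The closest earlier result is due to Gaudron and R\'emond
(\cite[Exemple 4.6]{GR}). They found a field without (N) whose integers have
the finiteness property with respect to the \emph{house}, that is the largest
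modulus of a conjugate (see also Pazuki, Technau and Widmer \cite{PTW}).
This does not decide the problem, because an integer of degree $d$ and bounded
height may have a few conjugates which are exponentially large in $d$.
For (B) the answer is known: the integers of the compositum of all CM fields
have (B) by a theorem of Schinzel (\cite{Sc}), while the field does not
(Amoroso and Nuccio \cite{AN}).

We show that the converse is false, even if one assumes (N) for all the rings
of $S$-integers and asks only for (B).

\begin{theorem}\label{main1}
There are Gaussian primes $\pi_j$ and prime powers $d_j$ $(j\geq 1)$ such
that, if $\theta_j$ is a suitable $d_j$-th root of $\pi_j/\overline{\pi}_j$ and
$L=\Q(i,\theta_1,\theta_2,\dots)$, then:
\begin{enumerate}
\item the ring $\OO_L[1/N]$ has {\rm (N)} for every integer $N\geq 1$;
\item the field $L$ does not have {\rm (B)}, and so does not have {\rm (N)};
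\item the field $L_0=\Q(\theta_j+\theta_j^{-1}:j\geq 1)$ is totally real and
does not have {\rm (N)}, although $\OO_{L_0}$ has {\rm (N)}.
\end{enumerate}
\end{theorem}

The failure can be made to occur on all curves at the same time.

\begin{theorem}\label{main2}
There is a field $M\subset\Qb$ such that:
\begin{enumerate}
\item the ring $\OO_M[1/N]$ has {\rm (N)} for every integer $N\geq 1$;
\item for every smooth projective geometrically irreducible curve $C$ over
$M$, every non-constant $\varphi\in M(C)$ and every $\varepsilon>0$, there is
$z\in C(M)$ with $0<h(\varphi(z))\leq\varepsilon$.
\end{enumerate}
\end{theorem}

In particular $M$ is pseudo algebraically closed, and each such curve has
infinitely many $M$-points of bounded height. This should be compared with
Fehm's example (\cite{Fe}) of a pseudo algebraically closed field with (N).

Here is the method. Like Widmer (\cite{Wi}) and Okazaki and Sano (\cite{OS}),
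we use a tower of radical extensions, each totally ramified at a new large
prime. The radicands $\pi/\overline{\pi}$ are the usual source of small points
in CM fields (see \cite{ADZ}). In such towers heights are normally bounded
from below by means of Silverman's discriminant inequality (\cite{Si}).
That inequality treats integers and non-integers alike, so we need something
more.\\
The first step concerns an extension $F(\theta)/F$ of prime degree $\ell$,
with $\theta^\ell=a=\pi/\overline{\pi}$. We keep Silverman's idea of applying
the product formula to the determinant of a basis, but replace the powers of
an element $\alpha$ by a basis made of elements $\theta^t$ and
$\alpha\theta^t$. It follows that if $h(\alpha)\leq k\,h(\theta)$, then
$\alpha$ is the value at $\theta$ of a rational function of degree at most $k$
with small coefficients.\\
Next we show that this value can be integral only if $a$ is very close to the
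$\ell$-th power of a pole of the function. When $\ell$ is large there are far
fewer possible poles than primes $\pi$. So for most $\pi$ all the new integers
have height greater than $k\,h(\theta)$.\\
Finally we extract further $\ell$-th roots, which makes the height of the
radical as small as we like and essentially preserves the ratio $k$.

We add two remarks on the limits of these results:\\
(1) the primes $\pi_j$ are found by counting, and some primes really have to
be avoided (see the end of the fourth section).\\
(2) the construction does not give normal extensions of $\Q$, since the normal
closure of $L$ contains infinitely many roots of unity. We do not know whether
there is an example which is Galois over $\Q$.

The paper is arranged as follows. The second section contains standard facts
on heights and on Gaussian primes. In the third section we describe the
elements of small height of $F(\sqrt[\ell]{a})$, and in the fourth we show
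that they are usually not integral. The last two sections deal with
$F(\sqrt[\ell^r]{a})$ and with the points of a curve lying above
$\sqrt[\ell^r]{a}$. They contain the proofs of Theorems \ref{main1} and
\ref{main2} respectively.

\section{Some results on heights and Gaussian primes}

\begin{notation}
For a place $v$ of a number field $F$, the absolute value $|\cdot|_v$ is
normalized so as to extend one of the usual absolute values of $\Q$, and we
fix an extension of it to $\Qb$. We put $n_v=[F_v:\Q_v]/[F:\Q]$, so that
$\sum_v n_v\log|c|_v=0$ for $c\in F^*$. For $P\in F[x]$ we denote by $|P|_v$
the largest absolute value of a coefficient. For non-zero $P,Q\in F[x]$ we put
$$h(Q)=\sum_v n_v\log|Q|_v,\qquad
h(P,Q)=\sum_v n_v\log\max\{|P|_v,|Q|_v\},$$
so that $0\leq h(Q)\leq h(P,Q)$.
\end{notation}

\begin{lemma}\label{heights}
\begin{enumerate}
\item There are $O_g(\exp(g(g+1)T))$ algebraic numbers of degree at most $g$
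and height at most $T$. In particular they are finite in number (Northcott).
\item If $\xi$ is a root of a non-zero $Q\in F[x]$, then
$h(\xi)\leq h(Q)+\log 2$.
\item If $\alpha$ has degree $g$ over a number field $K$, the coefficients of
its minimal polynomial over $K$ have height at most $g(h(\alpha)+\log 2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are standard (see \cite[Sections 1.5 and 1.6]{BG}). For (1), the minimal
polynomial over $\Z$ has coefficients bounded by $2^g\exp(gT)$. Part (2) is
Cauchy's bound for the roots, applied at each place. For (3) one bounds at each
place the elementary symmetric functions of the conjugates of $\alpha$.
\end{proof}

\begin{theorem}[Capelli]\label{capelli}
Let $\ell$ be an odd prime and let $a$ be an element of a field $K$ which is
not an $\ell$-th power in $K$. Then $x^{\ell^r}-a$ is irreducible over $K$ for
every $r\geq 1$.
\end{theorem}
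\begin{proof}
This is part of Theorem 9.1 in Chapter VI of \cite{La1}.
\end{proof}

\begin{notation}
For $X\geq 3$ let $\PP(X)$ be the set of the $\pi\in\Z[i]$ whose norm
$p=\pi\overline{\pi}$ is a prime number in $[X,2X]$. We put
$a_\pi=\pi/\overline{\pi}$.
\end{notation}

Let $F$ be a number field containing $i$. Then $|a_\pi|_v=1$ at all the places
$v\nmid p$, the archimedean ones included. Moreover $|a_\pi|_v=p^{-1}$ if
$v\mid\pi$, and $|a_\pi|_v=p$ if $v\mid\overline{\pi}$. On each of these two
sets of places the sum of the $n_v$ is $1/2$. In particular
$h(a_\pi)=\frac12\log p$.

\begin{theorem}[Hecke]\label{hecke}
Let $q\geq 1$ be an integer. There is $c>0$ such that, for all large $X$,
every invertible class of $\Z[i]$ modulo $q$ contains at least $cX/\log X$
elements of $\PP(X)$.
\end{theorem}
\begin{proof}
This is the prime ideal theorem for the ray classes of $\Q(i)$, the primes of
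degree two being negligible. See \cite[Chapter XV]{La2}.
\end{proof}

On the other hand a small disc contains few of the numbers $a_\pi$.

\begin{lemma}\label{disc}
Let $|\cdot|$ be an absolute value of $\Qb$ extending the archimedean one or
the $q$-adic one, for a prime $q<X$. For $\beta\in\Qb$ and $\delta>0$, the
number of $\pi\in\PP(X)$ with $|a_\pi-\beta|\leq\delta$ is
$O(\delta X+\sqrt X)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Fix one solution $\pi_0=x_0+iy_0$ and let $\pi=x+iy$ be any solution. We have
$$a_\pi-a_{\pi_0}=\frac{2i(x_0y-y_0x)}{\overline{\pi}\,\overline{\pi}_0}.$$
In the archimedean case this gives $|x_0y-y_0x|\leq 2\delta X$, and one of
$x_0,y_0$, say $x_0$, has modulus at least $\sqrt{X/2}$. In the $q$-adic case
it gives $|x_0y-y_0x|\leq 2\delta$, and one of $x_0,y_0$, say $x_0$, is prime
to $q$. So, once $x$ is given, $y$ lies in an interval of length
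$O(\delta\sqrt X)$ in the first case, and in a single class modulo an integer
not smaller than $1/(2\delta)$ in the second. As $x$ and $y$ are $O(\sqrt X)$,
there are $O(\sqrt X(\delta\sqrt X+1))$ solutions.
\end{proof}

\section{Elements of small height of $F(\sqrt[\ell]{a})$}

In this section $F$ is a number field containing $i$, $\ell$ is an odd prime,
and $a=a_\pi$ for some $\pi\in\PP(X)$ whose norm $p$ is unramified in $F$.
We put $K=F(\theta)$ with $\theta^\ell=a$, and we call
$\theta_1,\dots,\theta_\ell$ the roots of $x^\ell-a$.

The polynomial $x^\ell-a$ is Eisenstein at the places $v\mid\pi$, and
$x^\ell-a^{-1}$ is Eisenstein at the places $v\mid\overline{\pi}$. Hence
$[K:F]=\ell$ and every $v\mid p$ is totally ramified in $K$. The ring of
integers of $F_v(\theta)$ is $\OO_v[\theta]$ in the first case and
$\OO_v[\theta^{-1}]$ in the second.

Let $\alpha\in K\setminus F$. The $\ell+1$ elements $\theta^t$ and
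$\alpha\theta^t$, with $0\leq t\leq(\ell-1)/2$, are linearly dependent over
$F$. After removing a common factor we can therefore write
\begin{equation}\label{pade}
\alpha=\frac{P(\theta)}{Q(\theta)},\qquad
1\leq n:=\max\{\deg P,\deg Q\}\leq\frac{\ell-1}{2},
\end{equation}
where $P,Q\in F[x]$ are non-zero and coprime.

\begin{notation}
Let $\rho$ be the determinant of the $2n$ polynomials $x^tP$, $x^tQ$
$(0\leq t<n)$ in the basis $1,x,\dots,x^{2n-1}$. It is not zero, because $P$
and $Q$ are coprime and one of them has degree $n$. Choose $U,W\in\{P,Q\}$,
not necessarily distinct, with $\deg U=n$ and $W(0)\neq 0$. Let $u$ be the
leading coefficient of $U$ and let $w=W(0)$. We put
$$R=a^n\rho^2(uw)^{\ell-2n}\in F^*,\qquad
\Lambda_v=\prod_{j=1}^{\ell}\max\{|P(\theta_j)|_v,|Q(\theta_j)|_v\}.$$
\end{notation}

Since the $\theta_j$ are all the conjugates of $\theta$ over $F$, we have
\begin{equation}\label{lambda}
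\sum_v n_v\log\Lambda_v=\ell\,h(\alpha).
\end{equation}

\begin{theorem}\label{local}
For every place $v$ of $F$ we have
$$|\ell^\ell R|_v\leq
\begin{cases}
\ell^\ell\,\Lambda_v^2 &\text{if $v$ is archimedean},\\
\Lambda_v^2 &\text{if $v$ is finite and } v\nmid p,\\
p^{-n}\Lambda_v^2 &\text{if } v\mid p.
\end{cases}$$
\end{theorem}
\begin{proof}
Define $U^*$ and $W^*$ by $\{U,U^*\}=\{W,W^*\}=\{P,Q\}$. Consider the
following two families of $\ell$ polynomials of degree less than $\ell$:
$$\begin{aligned}
\mathcal B&:\quad x^tU\quad(0\leq t<\ell-n),&\qquad
&x^tU^*\quad(0\leq t<n);\\
\mathcal B'&:\quad x^tW\quad(0\leq t<\ell-n),&
&x^tW^*\quad(\ell-2n\leq t<\ell-n).
\end{aligned}$$
We first compute their determinants in the basis $1,x,\dots,x^{\ell-1}$.
The members of $\mathcal B$ with $t<n$ are those which define $\rho$. The
others have degrees $2n,\dots,\ell-1$ and leading coefficient $u$. So the
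determinant is $\pm\rho u^{\ell-2n}$. The members of $\mathcal B'$ with
$t\geq\ell-2n$ are those which define $\rho$, multiplied by $x^{\ell-2n}$. The
others have lowest terms $wx^t$ with $0\leq t<\ell-2n$. So the determinant is
$\pm\rho w^{\ell-2n}$.

Let $V=\det(\theta_j^t)_{j,\,0\leq t<\ell}$, so that
$V^2=\pm\ell^\ell a^{\ell-1}$. Then
$$D:=\det\big(b(\theta_j)\big)_{j,\,b\in\mathcal B}=\pm V\rho u^{\ell-2n},
\qquad
D':=\det\big(b(\theta_j)\big)_{j,\,b\in\mathcal B'}=\pm V\rho w^{\ell-2n}.$$
Every $b$ in either family is of the form $x^tP$ or $x^tQ$ with
$0\leq t\leq\ell-n-1$. We distinguish three cases.

\fbox{$v\nmid p$} Here $|a|_v=|\theta_j|_v=1$, and so
$|\ell^\ell R|_v=|DD'|_v$. The entries of the $j$-th row are bounded by
$\max\{|P(\theta_j)|_v,|Q(\theta_j)|_v\}$. Hence $|D|_v$ and $|D'|_v$ are at
most $\Lambda_v$ if $v$ is finite. If $v$ is archimedean they are at most
$\ell^{\ell/2}\Lambda_v$, by Hadamard's inequality.

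\fbox{$v\mid\pi$} Let $\gamma$ be the one of $P(\theta)$, $Q(\theta)$ with the
larger absolute value. As there is only one place of $K$ above $v$, we have
$\Lambda_v=|N_{K/F}(\gamma)|_v$. All the elements $b(\theta)/\gamma$ are
integral at that place, so they belong to $\OO_v[\theta]$. It follows that
$|D|_v$ and $|D'|_v$ are at most $\Lambda_v|V|_v$. Hence
$$|R|_v\leq|a|_v^n\Lambda_v^2=p^{-n}\Lambda_v^2.$$

\fbox{$v\mid\overline{\pi}$} Define $\gamma$ in the same way. Now the elements
$b(\theta)/(\gamma\theta^{\ell-n-1})$ are integral, so they belong to
$\OO_v[\theta^{-1}]$. The determinant of the conjugates of the basis
$1,\theta^{-1},\dots,\theta^{1-\ell}$ is $\pm Va^{1-\ell}$. It follows that
$|D|_v$ and $|D'|_v$ are at most
$$\Lambda_v|a|_v^{\ell-n-1}\,|V|_v|a|_v^{1-\ell}=\Lambda_v|V|_v\,p^{-n}.$$
Hence $|R|_v\leq p^n(\Lambda_vp^{-n})^2=p^{-n}\Lambda_v^2$.
\end{proof}

So the height of $\alpha$ controls the degree of $P/Q$.

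\begin{corollary}\label{degree}
We have $h(\alpha)\geq n\,h(\theta)-\frac12\log\ell$.
\end{corollary}
\begin{proof}
The product formula for $\ell^\ell R$, together with Theorem \ref{local} and
\eqref{lambda}, gives $0\leq\ell\log\ell-n\log p+2\ell\,h(\alpha)$. It remains
to recall that $h(\theta)=(\log p)/(2\ell)$.
\end{proof}

It also controls the coefficients.

\begin{proposition}\label{coeff}
We have $h(P,Q)\leq(2n+1)\big(h(\alpha)+n\,h(\theta)\big)+\log\,(2n+1)!$\,.
\end{proposition}
\begin{proof}
Put $\alpha_j=P(\theta_j)/Q(\theta_j)$. Since $2n+1\leq\ell$, we can consider
the linear system
$$P_1(\theta_j)-\alpha_jQ_1(\theta_j)=0\qquad(1\leq j\leq 2n+1)$$
in the $2n+2$ coefficients of two polynomials $P_1,Q_1\in\Qb[x]$ of degree at
most $n$. For any solution, $P_1Q-PQ_1$ has degree at most $2n$ and $2n+1$
roots, so it vanishes. As $P$ and $Q$ are coprime and one of them has degree
$n$, the pair $(P_1,Q_1)$ is a constant multiple of $(P,Q)$. Thus the system
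has rank $2n+1$, and the coefficients of $P$ and $Q$ are proportional, up to
sign, to its maximal minors. At any place the entries of the $j$-th row are
bounded by $\max\{1,|\alpha_j|\}\max\{1,|\theta_j|\}^n$. Expanding the minors
gives the inequality.
\end{proof}

\section{The integers of $F(\sqrt[\ell]{a})$ when $\ell$ is large}

We can now separate the integers from the other elements of the field.

\begin{theorem}\label{integers}
Let $F$ be a number field containing $i$, and let $N,k\geq 1$ be integers.
For every sufficiently large prime $\ell$ there is $\kappa>0$ with the
following property. For all the $\pi\in\PP(X)$, with $O(X^{1-\kappa})$
exceptions, if $\theta^\ell=a_\pi$ and $K=F(\theta)$ then
$$h(\alpha)>k\,h(\theta)\qquad\text{for every }
\alpha\in\OO_K[1/N]\setminus F.$$
The implied constant depends only on $F$, $N$, $k$ and $\ell$.
\end{theorem}

Let $S$ be the set of the places of $F$ which are archimedean or divide $N$.
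Put $s=\sum_{v\in S}n_v\geq 1$ and $g=k[F:\Q]$. We shall prove the theorem for
\begin{equation}\label{ell}
\ell\geq 24\,k^2g(g+1)\,s.
\end{equation}
In the rest of the section the implied constants depend only on $F$, $N$, $k$
and $\ell$, and $X$ is large in terms of these data. In particular $p$ is
unramified in $F$ and does not divide $N$. We write $a=a_\pi$ and
$\lambda=\frac12\log X$, so that $h(\theta)=\lambda/\ell+O(1)$.

Suppose that $\pi$ is an exception. Take $\alpha\in\OO_K[1/N]\setminus F$ with
$h(\alpha)\leq k\,h(\theta)$ and write it as in \eqref{pade}. Corollary
\ref{degree} gives $(n-k)h(\theta)\leq\frac12\log\ell$, hence $n\leq k$. Then
Proposition \ref{coeff} and \eqref{ell} give
\begin{equation}\label{small}
h(P,Q)\leq\frac{6k^2\lambda}{\ell}+O(1)\leq\frac{\lambda}{4g(g+1)s}+O(1)
\leq\frac{\lambda}{8}+O(1).
\end{equation}
We need two lemmas on the poles of $P/Q$. The first says that there are none
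at $0$ or at $\infty$.

\begin{lemma}\label{poles}
We have $\deg Q=n$ and $Q(0)\neq 0$.
\end{lemma}
\begin{proof}
Let $v\mid p$. The value group of $F$ at $v$ is $p^{\Z}$, while
$|\theta|_v=p^{\pm 1/\ell}$ and $n<\ell$. So the non-zero terms of $P(\theta)$
have distinct absolute values, and each of them is at most $|P(\theta)|_v$.
Moreover $|P(\theta)|_v\leq|Q(\theta)|_v$, because $\alpha$ is integral above
$v$.

Assume that $\deg Q<n$, and let $c\neq 0$ be the coefficient of $x^n$ in $P$.
For $v\mid\overline{\pi}$ we obtain
$|c|_v|\theta|_v^n\leq|Q|_v|\theta|_v^{n-1}$. Thus $|c|_v<|Q|_v$, which means
$|Q|_v/|c|_v\geq p$. By the product formula
$$h(P,Q)=\sum_vn_v\log\frac{\max\{|P|_v,|Q|_v\}}{|c|_v}\geq
\sum_{v\mid\overline{\pi}}n_v\log p\geq\lambda,$$
and this contradicts \eqref{small}.

Assume instead that $Q(0)=0$, and let $c=P(0)$, which is not zero by
coprimality. For $v\mid\pi$ we obtain $|c|_v\leq|Q|_v|\theta|_v<|Q|_v$, and the
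same contradiction follows.
\end{proof}

The second lemma says that one of the poles is very close to a conjugate of
$\theta$.

\begin{lemma}\label{close}
There are a place $v\in S$ and a root $\xi$ of $Q$ such that
$$|a-\xi^\ell|_v=O\big(e^{-7\lambda/(8s)}\big).$$
\end{lemma}
\begin{proof}
By Lemma \ref{poles} we may take $U=W=Q$ in the definition of $R$. Put
$\nu=N_{K/F}(Q(\theta))\in F^*$. For $v\notin S$ all the conjugates of $\alpha$
are integral, and so $\Lambda_v=|\nu|_v$. By Theorem \ref{local} the number
$\ell^\ell R/\nu^2$ has absolute value at most $1$ at these places, and at most
$p^{-n}$ at the places above $p$. The product formula gives
\begin{equation}\label{sumS}
\sum_{v\in S}n_v\log\frac{|R|_v}{|\nu|_v^2}\geq 2n\lambda-O(1).
\end{equation}
Now let $v\in S$. We have $|a|_v=1$ and $|\rho|_v=O(|P|_v^n|Q|_v^n)$, while $u$
and $w$ are coefficients of $Q$. Therefore
$$|R|_v=O\Big(\big(|P|_v/|Q|_v\big)^{2n}\,|Q|_v^{2\ell}\Big).$$
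Moreover, by \eqref{small},
$$\sum_{v\in S}n_v\log\frac{|P|_v}{|Q|_v}\leq h(P,Q)-h(Q)
\leq\frac{\lambda}{8}+O(1).$$
Substituting in \eqref{sumS} we find
$$\sum_{v\in S}n_v\log\frac{|Q|_v^\ell}{|\nu|_v}\geq\frac78\,n\lambda-O(1).$$
Write $Q=u(x-\xi_1)\cdots(x-\xi_n)$. Then
$\nu=\pm u^\ell\prod_t(a-\xi_t^\ell)$ and
$|Q|_v\leq 2^n|u|_v\prod_t\max\{1,|\xi_t|_v\}$. Hence
$$\sum_{v\in S}n_v\sum_{t=1}^n
\log\frac{\max\{1,|\xi_t|_v\}^\ell}{|a-\xi_t^\ell|_v}
\geq\frac78\,n\lambda-O(1).$$
The weights add up to $ns$, so one of the logarithms is at least
$7\lambda/(8s)-O(1)$. Since $|a|_v=1$ and $X$ is large, the corresponding root
must satisfy $|\xi_t|_v\leq 2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integers}]
The number $\xi$ of Lemma \ref{close} has degree at most $g$ over $\Q$. By
Lemma \ref{heights}(2) and \eqref{small}, its height is at most
$\lambda/(4g(g+1)s)+O(1)$. By Lemma \ref{heights}(1) the pair $(v,\xi)$ belongs
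to a set of cardinality $O(e^{\lambda/(4s)})$ which does not depend on $\pi$.
By Lemma \ref{disc} each pair accounts for
$$O\big(Xe^{-7\lambda/(8s)}+\sqrt X\big)=O\big(Xe^{-7\lambda/(8s)}\big)$$
elements of $\PP(X)$, where we used $\sqrt X=Xe^{-\lambda}$. So the number of
exceptions is $O(Xe^{-5\lambda/(8s)})$, and we can take $\kappa=5/(16s)$.
\end{proof}

\begin{remark}
The integrality of $P(\theta)/Q(\theta)$ does depend on the choice of $\pi$.
Suppose that $\pi=x+i$, so that
$N_{K/F}(\theta-1)=a_\pi-1=2i/\overline{\pi}$. Then $2/(\theta-1)$ is an
algebraic integer, and its height is at most $h(\theta)+\log 4$.
\end{remark}

\section{The extensions $F(\sqrt[\ell^r]{a})/F$}

Theorem \ref{integers} is useful only when the radical has large height.
We now reduce this height by extracting further roots. The parameters $m$, $q$
and $B$ below will be needed only in the next section.

\begin{proposition}\label{step}
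Let $F$ be a number field containing $i$, let $N,m,q\geq 1$ be integers and let
$T,\varepsilon,B>0$. There is a prime power $d$, coprime to $q$, with the
following property. Every invertible class of $\Z[i]$ modulo $q$ contains an
element $\pi$, whose norm is a prime $p>B$, such that for $\theta^d=a_\pi$ we
have:
\begin{enumerate}
\item $0<h(\theta)\leq\varepsilon$;
\item if $E/F(\theta)$ is an extension of degree at most $m$, then every
$\alpha\in\OO_E[1/N]$ with $h(\alpha)\leq T$ has degree at most $m$ over $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an integer $k\geq 2m(T+1)/\varepsilon$, and then an odd prime $\ell>q$
for which Theorem \ref{integers} holds. Put $d=\ell^r$ and
$X=\exp(\varepsilon d)$, with $r$ large. By Theorem \ref{hecke} every
invertible class modulo $q$ contains some $\pi\in\PP(X)$ which is not an
exception in Theorem \ref{integers}. For large $r$ its norm $p$ is greater than
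$B$ and is unramified in $F$, and
$$\frac{\varepsilon}{2}\leq h(\theta)=\frac{\log p}{2d}\leq\varepsilon.$$
This proves (1).

For (2) put $\theta'=\theta^{\ell^{r-1}}$ and $K=F(\theta')$, so that
$[K:F]=\ell$ and $[E:K]\leq m\ell^{r-1}$. The coefficients of the minimal
polynomial of $\alpha$ over $K$ belong to $\OO_K[1/N]$. By Lemma
\ref{heights}(3) their height is at most
$$m\ell^{r-1}(T+\log 2)\leq k\,\ell^{r-1}\,\frac{\varepsilon}{2}
\leq k\,h(\theta').$$
By the choice of $\pi$ they all lie in $F$. Hence
$[K(\alpha):K]=[F(\alpha):F]$, that is $[K(\alpha):F(\alpha)]=\ell$. In
particular $a_\pi$ is not an $\ell$-th power in $F(\alpha)$, and Theorem
\ref{capelli} gives $[F(\alpha,\theta):F(\alpha)]=d$. We conclude that
$$d\,[F(\alpha):F]=[F(\alpha,\theta):F]\leq[E:F]\leq md.\qedhere$$
\end{proof}

The passage to an infinite tower is the same for both our theorems.

\begin{lemma}\label{tower}
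Let $F_0\subset F_1\subset\cdots$ be number fields with union $F_\infty$.
Suppose that, for each $j\geq 1$, every element of $\OO_{F_j}[1/j!]$ of height
at most $j$ lies in $F_{j-1}$. Then $\OO_{F_\infty}[1/N]$ has {\rm (N)} for
every $N\geq 1$.
\end{lemma}
\begin{proof}
Fix $N$, $T$ and an integer $J\geq\max\{N,T\}$. Let
$\alpha\in\OO_{F_\infty}[1/N]$ have height at most $T$. If $\alpha\in F_j$ with
$j>J$, then $\alpha\in F_{j-1}$ by hypothesis. So $\alpha$ lies in the number
field $F_J$, and Lemma \ref{heights}(1) leaves finitely many possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $F_0=\Q(i)$. Given $F_{j-1}$, apply Proposition \ref{step} to it with
$$N=j!,\qquad m=q=B=1,\qquad T=j,\qquad\varepsilon=1/j.$$
We obtain $d_j$, $\pi_j$ and $\theta_j$, and we put $F_j=F_{j-1}(\theta_j)$.
The hypothesis of Lemma \ref{tower} is satisfied, which proves (1). Assertion
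(2) holds because $0<h(\theta_j)\leq 1/j$.

All the complex conjugates of $\theta_j$ have modulus $1$, so
$\theta_j+\theta_j^{-1}$ is totally real. Its height is at most $2+\log 2$.
The $\theta_j$ form an infinite set, since their heights are positive and tend
to zero, and therefore so do the $\theta_j+\theta_j^{-1}$. Thus $L_0$ does not
have (N), while $\OO_{L_0}\subset\OO_L$ does. This proves (3).
\end{proof}

\section{Points of a curve above $\sqrt[\ell^r]{a}$}

For Theorem \ref{main2} we adjoin at each step a point $z$ of a curve with
$\varphi(z)=\theta$. Proposition \ref{step} leaves a finite list of integers
which might enter the field $F(z)$. We exclude them by congruence conditions on
$\pi$, as in the proof of Hilbert's irreducibility theorem due to Eichler and
Fried (see \cite[Section 13.3]{FJ}).

\begin{proposition}\label{curve}
Let $F$ be a number field containing $i$, let $C$ be a smooth projective
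geometrically irreducible curve over $F$, and let $\varphi\in F(C)$ be
non-constant. Let $N\geq 1$ be an integer and let $T,\varepsilon>0$. There is
$z\in C(\Qb)$ such that $0<h(\varphi(z))\leq\varepsilon$ and every element of
$\OO_{F(z)}[1/N]$ of height at most $T$ lies in $F$.
\end{proposition}
\begin{proof}
Let $m$ be the degree of $\varphi$. By Lemma \ref{heights}(1) there is a number
field $F'\supset F$ containing all the algebraic numbers of height at most $T$
and degree at most $m$ over $F$. Enlarging $F'$, we can assume that the Galois
closure $\widetilde C\to\mathbb P^1$ of $\varphi$ over $F'$ is geometrically
irreducible. Let $G$ be its group, with conjugacy classes
$\Gamma_1,\dots,\Gamma_b$.

For all but finitely many primes $\q$ of $F'$, this cover extends to an \'etale
$G$-cover of an open subset of the projective line over the local ring of $\q$,
with geometrically irreducible special fibre. The genus and the number of
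omitted points of this fibre are bounded independently of $\q$. We use the
Chebotarev theorem for curves over finite fields (\cite[Section 6.4]{FJ}): if
the norm of $\q$ is large, every conjugacy class of $G$ is the Frobenius class
of a non-zero rational point of the special fibre of that open subset. So we
can choose primes $\q_1,\dots,\q_b$ of $F'$ of degree one, above distinct odd
primes $q_1,\dots,q_b$, and non-zero residues $c_t$ modulo $\q_t$ with
Frobenius class $\Gamma_t$.

Since $i\in F'$, each $q_t$ splits in $\Z[i]$ as $\rr_t\overline{\rr}_t$, where
$\rr_t=\q_t\cap\Z[i]$. Apply Proposition \ref{step} to $F$, $N$, $m$, $T$,
$\varepsilon$, with $q=q_1\cdots q_b$ and with $B$ the absolute value of the
discriminant of $F'$. It gives an exponent $d$ prime to $q$, and we take $\pi$
in the class defined by
$$\pi\equiv c_t^{\,d}\pmod{\rr_t},\qquad
\pi\equiv 1\pmod{\overline{\rr}_t}\qquad(1\leq t\leq b).$$
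Let $\theta^d=a_\pi$ and let $z$ be a point with $\varphi(z)=\theta$. Then
$0<h(\varphi(z))\leq\varepsilon$.

As $p$ is unramified in $F'$, the polynomial $x^d-a_\pi$ is irreducible over
$F'$ by Eisenstein's criterion. Modulo $\q_t$ it has the simple root $c_t$, so
$F'(\theta)$ has a prime of degree one above $\q_t$ at which
$\theta\equiv c_t$. Consequently the subgroup of $G$ which is the Galois group
of the fibre of $\widetilde C$ above $\theta$, over the field $F'(\theta)$,
meets every $\Gamma_t$. A finite group is not the union of the conjugates of a
proper subgroup, so this subgroup is $G$. It follows that
$[F'(z):F'(\theta)]=m$, and hence $[F'(z):F']=md$.

Since $[F(z):F]\leq md$, the fields $F(z)$ and $F'$ are linearly disjoint over
$F$. Finally let $\alpha\in\OO_{F(z)}[1/N]$ have height at most $T$. By
Proposition \ref{step}(2) it has degree at most $m$ over $F$. Therefore
$\alpha\in F(z)\cap F'=F$.
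\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider the triples $(E,C,\varphi)$, where $E\subset\Qb$ is a number field,
$C$ is a smooth projective geometrically irreducible curve over $E$ and
$\varphi\in E(C)$ is non-constant. Up to isomorphism over $E$ they form a
countable set. List them in a sequence $(E_j,C_j,\varphi_j)_{j\geq 1}$ in which
each of them occurs infinitely often.

Put $F_0=\Q(i)$. If $E_j\not\subset F_{j-1}$ put $F_j=F_{j-1}$. Otherwise apply
Proposition \ref{curve} to $C_j$ and $\varphi_j$ over $F_{j-1}$, with $N=j!$,
$T=j$ and $\varepsilon=1/j$, and put $F_j=F_{j-1}(z_j)$, where $z_j$ is the
point so obtained. Let $M$ be the union of the $F_j$. Lemma \ref{tower} gives
(1).

Any pair $(C,\varphi)$ as in (2) comes from a triple $(E,C,\varphi)$ with
$E\subset M$, and $E\subset F_{j-1}$ for all large $j$. So for infinitely many
$j$ we have a point $z_j\in C(M)$ with $0<h(\varphi(z_j))\leq 1/j$. This gives
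(2).
\end{proof}

\end{document}
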